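\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asp}[thm]{Assumption}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\sa{\mathsf{a}}
\def\sfb{\mathsf{b}}
\def\m{\mathsf{m}}
\def\st{\mathsf{t}}
\def\bM{\mathbf{M}}
\def\bD{\mathbf{D}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\id{\mathrm{id}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{An optimal local law for Kronecker-product random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

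\begin{abstract}
We consider the $n^2\times n^2$ random matrix $A\otimes I+I\otimes B+\Theta\otimes\Xi$, where $A,B$ are independent complex Wigner matrices with a Gaussian component and $\Theta,\Xi$ are non-scalar diagonal matrices. Fan and Ma approximated its resolvent at fixed spectral arguments $z$. In the bulk of the spectrum, we prove averaged, blockwise and isotropic approximations for all $\Im z\geq n^{-2+\epsilon}$, that is, down to the eigenvalue spacing. As a consequence, the bulk eigenvectors are completely delocalized and nearly maximally entangled. The bulk is defined through an operator-valued density. We show that it contains any given compact subset of $(-4,4)$ when the coupling $\Theta\otimes\Xi$ is multiplied by a small enough constant.
\end{abstract}

\maketitle

\section{Introduction}

A local law approximates the resolvent of a random matrix at distances from the real axis only slightly larger than the eigenvalue spacing. Such laws are known, for example, for Wigner matrices \cite{ESY}, their additive deformations \cite{KY}, matrices with correlated entries \cite{AEK}, and Kronecker matrices whose coefficients have fixed dimension \cite{AEKN,EKN}. In each of these examples, an $N\times N$ matrix is built from order $N^2$ random variables.

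This paper concerns the Kronecker deformed Wigner model
\begin{equation}\label{eq:Q}
Q=A\otimes I+I\otimes B+\Theta\otimes\Xi\in\C^{n^2\times n^2},
\end{equation}
where $A,B$ are independent Wigner matrices and $\Theta,\Xi$ are real and diagonal. Its dimension is $N=n^2$, and it contains only $O(N)$ random variables. Fan and Ma \cite{FM} introduced it in connection with a matrix least-squares problem. It is also a Hamiltonian for two coupled chaotic quantum systems, a class of models whose eigenvector entanglement has been studied in physics \cite{TLSB}. Let $G=(Q-z)^{-1}$ and $m=n^{-2}\Tr G$. The main theorem of \cite{FM} gives deterministic approximations $m_0,G_0$ when $\eta=\Im z$ is bounded below by a constant. Its errors are $n^{-1}$ for $m$, and $n^{-1/2}$ for the off-diagonal $n\times n$ blocks $G_{ij}$ and for bilinear forms in product vectors.

We show that in the bulk, for all $\eta\geq n^{-2+\epsilon}$, $i\neq j$, and deterministic unit vectors $\x,\y\in\C^{n^2}$,
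\[
|m-m_0|\prec\frac1n+\frac1{n^2\eta},\qquad
\|G_{ij}\|\prec\frac1{\sqrt{n\eta}}+\frac1{n\eta},\qquad
|\x^*(G-G_0)\y|\prec\frac1{\sqrt n}+\frac1{\sqrt{n^2\eta}}.
\]
At $\eta\asymp1$ these are the rates of \cite{FM}. The range of $\eta$ is optimal, since $n^{-2}$ is the eigenvalue spacing. It extends well below $n^{-1}$, the scale at which the blocks of $G$ stop concentrating and a blockwise Schur-complement expansion loses its small parameter.

We need hypotheses that \cite{FM} does not. The matrices $\Theta,\Xi$ must be non-scalar, which is necessary for our conclusions. The Wigner matrices must be complex and have a GUE component of fixed, arbitrarily small size. Finally, we define the bulk by positivity of an operator-valued density, and we verify this condition on all of $(-4+\kappa,4-\kappa)$ for small constant coupling. Section \ref{sec:scope} lists what remains open.

For the commutative model $A\otimes I+I\otimes B$, resolvent estimates can be derived from those for $A$ and $B$; see \cite[Appendix A]{FM}. For non-commutative tensor models with coefficients of growing dimension, there is a substantial literature on operator norms and smooth linear statistics, including \cite{CGP,BBvH,BeC,BoC,CGvH}. Those results do not approach the eigenvalue spacing in the bulk. We know of no earlier local law near this scale for \eqref{eq:Q} with non-scalar $\Theta,\Xi$, even for GUE inputs.

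\subsection{Proof ideas}

We condition on $B$ and let $A$ evolve by Brownian motion, while a matrix-valued spectral argument follows its characteristic. This method is standard for mean-field models \cite{HL,vSW}. The joint evolution of products of resolvents, and the use of Ward identities to control an unstable direction, follow ideas in \cite{CES2,YY}.

The obstacle particular to \eqref{eq:Q} was identified in \cite{FM}: fluctuations of $G$ are governed by its partial transpose $G^\st$, for which the general bound $\|G^\st\|\leq n\|G\|$ is too weak. We prove
\[
\|G^\st\|\prec\eta^{-1/2},
\]
which is much smaller than $\|G\|$ itself. The variance of the increments of $G^\st$ is obtained by applying the completely positive map
\[
\Phi(X)=\frac1n\sum_{i,j}G_{ij}XG_{ij}^*
\]
to the blocks of $G^\st G^{\st*}$. We show that $\Phi$ has one singular value of order $\eta^{-1}$ and that all others are much smaller. This is a weak form of eigenstate thermalization in the sense of \cite{CES1}. At the start of the flow it holds because only near-scalar matrices almost commute with both $B$ and $\Xi$, a quantum expander property \cite{Has}. It persists as long as $G^\st$ is controlled.

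The resulting system of inequalities does not close in operator norm, where the drift of $G^\st$ is bounded only by the size of $G^\st$ itself. We close it in Schatten norms of large fixed order, where interpolation gains a small power of $n$ (Lemma \ref{lem:tensor}). One further rearrangement of the entries of $G$, its realignment, controls the partial trace over the second factor.

No local analysis over $B$ is needed. In the bulk, the $B$-dependent approximation of $G$ continues analytically across the real axis. The estimates of \cite{FM} at fixed $z$ therefore transfer to it by the two-constants theorem.

\subsection{Notation and conventions}

We write $\av{X}$ for the normalized trace, $\|X\|$ for the operator norm, $\|X\|_p=\av{|X|^p}^{1/p}$, $\|X\|_{S_p}=(\Tr|X|^p)^{1/p}$, and $\|X\|_F=\|X\|_{S_2}$. For linear maps on matrices, $\|\cdot\|_{2\to2}$ and adjoints refer to $\|\cdot\|_2$. For $F=\sum_{i,j}E_{ij}\otimes F_{ij}$, set
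\[
\tr_1F=\frac1n\sum_iF_{ii},\qquad (\tr_2F)_{ij}=\av{F_{ij}},\qquad (F^\st)_{ij}=F_{ji}.
\]
The full transpose is $F^\top$. In a product with such an $F$, an $n\times n$ matrix $X$ stands for $I\otimes X$.

An event holds with overwhelming probability (w.o.p.) if its probability is at least $1-n^{-D}$ for every fixed $D$ and all large $n$. We write $\xi\prec\zeta$ or $\xi=O_\prec(\zeta)$ if $|\xi|\leq n^\nu\zeta$ w.o.p.\ for every fixed $\nu>0$. Constants $C,c>0$ may depend on the constants in the assumptions, on $\epsilon$, and on fixed Schatten exponents.

\section{Model and main results}

\subsection{Local law}

A \emph{complex Wigner matrix} is a Hermitian matrix with independent centered entries $(h_{ij})_{i\leq j}$, such that $\E|h_{ij}|^2=1/n$ and $\E h_{ij}^2=0$ for $i<j$, and $\E|h_{ij}|^p\leq C_pn^{-p/2}$ for all $i,j$ and $p\geq2$.

\begin{asp}\label{asp:main}
There are constants $s,\kappa\in(0,1]$ and $\upsilon\geq1$ for which the following hold.
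\begin{enumerate}[(a)]
\item $A=\sqrt{1-s}\,A_0+\sqrt s\,A_1$ and $B=\sqrt{1-s}\,B_0+\sqrt s\,B_1$, where $A_0,A_1,B_0,B_1$ are independent complex Wigner matrices and $A_1,B_1$ are GUE.
\item $\Theta=\operatorname{diag}(\theta_i)$ and $\Xi=\operatorname{diag}(\xi_\alpha)$ are real and deterministic, with norms at most $\upsilon$. Writing $\Var\Theta=\av{\Theta^2}-\av\Theta^2$, we have $\Var\Theta,\Var\Xi\geq\kappa$.
\end{enumerate}
\end{asp}

We recall the approximations of \cite[Proposition 2.3 and Lemma 4.3]{FM}. Let $(\cA,\tau)$ be a tracial von Neumann algebra containing $\C^{n\times n}$ and standard semicircular elements $\sa,\sfb$ free from $\C^{n\times n}$. For self-adjoint $Z_1,\ldots,Z_n$ in $\C^{n\times n}$ or in $\cA$, and $z\in\C^+$, the equation
\begin{equation}\label{eq:MDE}
M=\frac1n\sum_{i=1}^nM_i,\qquad M_i=(Z_i-z-M)^{-1}
\end{equation}
has a unique solution with strictly positive imaginary part. Uniqueness also holds when $z$ is an operator with strictly positive imaginary part \cite{HFS}. With $Z=\sum_iE_{ii}\otimes Z_i$, the solution is
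\begin{equation}\label{eq:Mrep}
M(z)=(\tau\otimes\id)\big[(\sa\otimes1+Z-z)^{-1}\big].
\end{equation}
Denote it by $M_B$ when $Z_i=B+\theta_i\Xi$, and by $\m_b$ when $Z_i=\sfb+\theta_i\Xi$. Set
\[
m_0=\tau(\m_b),\qquad G_0=\sum_iE_{ii}\otimes\tau^{\mathrm{diag}}\big[(\sfb+\theta_i\Xi-z-\m_b)^{-1}\big],
\]
where $\tau^{\mathrm{diag}}$ is the trace-preserving conditional expectation onto the diagonal matrices. Then $m_0$ is the Stieltjes transform of a probability measure $\mu_0$. Our bulk domain is the deterministic set
\[
\bD_\kappa=\{z\in\C^+:\Im\m_b(z)\geq\kappa\}.
\]

\begin{thm}\label{thm:main}
Fix $\epsilon>0$. Under Assumption \ref{asp:main}, the following hold uniformly over $z\in\bD_\kappa$ with $\eta=\Im z\geq n^{-2+\epsilon}$.
\begin{enumerate}[(a)]
\item (Stieltjes transform)
\[|m-m_0|\prec\frac1n+\frac1{n^2\eta}.\]
\item (Partial trace, partial transpose and blocks) With $M_i=(B+\theta_i\Xi-z-M_B)^{-1}$,
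\[
\|\tr_1G-M_B\|\prec\frac1{\sqrt{n^2\eta}},\qquad\|G^\st\|\prec\frac1{\sqrt\eta},\qquad
\max_{i,j}\|G_{ij}-\delta_{ij}M_i\|\prec\frac1{\sqrt{n\eta}}+\frac1{n\eta}.
\]
\item (Bilinear forms) Uniformly over deterministic unit vectors $\x,\y\in\C^n\otimes\C^n$,
\[|\x^*(G-G_0)\y|\prec\frac1{\sqrt n}+\frac1{\sqrt{n^2\eta}}.\]
\end{enumerate}
\end{thm}

The Ward identity gives $\|G^\st\|_2^2=\|G\|_2^2=\Im m/\eta\asymp1/\eta$. For small $\eta$, the terms $\eta^{-1/2}$ and $(n\eta)^{-1/2}$ in (b) and $(n^2\eta)^{-1/2}$ in (c) are therefore sharp. The term $(n^2\eta)^{-1}$ in (a) is the contribution of a single eigenvalue.

For $\psi=\sum_ie_i\otimes\psi_i$, let $X_\psi$ be the $n\times n$ matrix with columns $\psi_i$.

\begin{cor}\label{cor:main}
Suppose Assumption \ref{asp:main} holds, and let $\cI$ be an interval with $\cI+i(0,\kappa]\subset\bD_\kappa$.
\begin{enumerate}[(a)]
\item (Eigenvectors) For any deterministic unit vector $\x$, simultaneously for all unit eigenvectors $\psi$ of $Q$ with eigenvalue in $\cI$,
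\[|\x^*\psi|\prec n^{-1},\qquad\|X_\psi\|\prec n^{-1/2}.\]
\item (Eigenvalues) Uniformly over intervals $\cJ\subset\cI$, the number of eigenvalues of $Q$ in $\cJ$ is $n^2\mu_0(\cJ)+O_\prec(1+n|\cJ|)$.
\end{enumerate}
\end{cor}

Both bounds in (a) are of the smallest order possible for a unit vector. The second shows that the entanglement entropy of $\psi$ is $(1-o(1))\log n$. If $\Theta$ or $\Xi$ is scalar, then $Q$ has an eigenbasis of product vectors, with $\|X_\psi\|=1$. So the lower bounds on the variances cannot be dropped.

\subsection{The bulk at weak coupling}\label{sec:scope}

Without coupling, $\mu_0$ is supported on $[-4,4]$. The next result shows that at small constant coupling, the preceding statements apply throughout the interior of this interval.

\begin{prop}\label{prop:weak}
Let $\Theta,\Xi$ satisfy Assumption \ref{asp:main}(b). There are $\lambda_0,c>0$, depending only on $\kappa,\upsilon$, such that for $0<\lambda\leq\lambda_0$ the model with $\lambda\Theta$ in place of $\Theta$ satisfies
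\[\Im\m_b(z)\geq c\lambda^2\qquad\text{whenever }|\Re z|\leq4-\kappa\text{ and }0<\Im z\leq1.\]
\end{prop}

We expect Theorem \ref{thm:main} to hold for all real or complex Wigner matrices wherever $\Im m_0$ is bounded below, but we do not prove this. In particular, for general coupling we do not know whether a lower bound on $\Im m_0$ implies one on $\Im\m_b$. Also, \cite{FM} proves at fixed $z$ that entries of $G$ which are off-diagonal in both factors are $O_\prec(n^{-1})$. We obtain the corresponding rate $(n^2\eta)^{-1/2}$ for each such entry when $\eta\leq1/n$, by (c), but only in mean square for larger $\eta$, by (b).

\section{Preliminaries}

This section collects our tools. Section \ref{sec:general} proves the local law for deterministic $B$, Section \ref{sec:kronecker} deduces Theorem \ref{thm:main} and Corollary \ref{cor:main}, and Section \ref{sec:weak} proves Proposition \ref{prop:weak}.

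\subsection{Matrix martingales}

Let $H_t$ be a Hermitian Brownian motion, with $dH_{ab}\,dH_{cd}=n^{-1}\delta_{ad}\delta_{bc}\,dt$. Consider a bounded, possibly rectangular, matrix process
\[dX_t=\sum_{a,b}J_t^{ab}\,dH_{ab}+D_t\,dt,\qquad t_0\leq t\leq1,\]
with bounded adapted coefficients. We call $n^{-1}\sum J^{ab}J^{ab*}$ and $n^{-1}\sum J^{ab*}J^{ab}$ its \emph{row and column variances}. The following lemma combines a standard non-commutative martingale inequality (cf.\ \cite{PX}) with Gronwall's inequality.

\begin{lem}\label{lem:mart}
Let $p\geq2$ be even, $q\geq2$, and $T$ a stopping time. Suppose that for $t<T$ both variances have $S_{p/2}$-norm at most $a_t+k_t\|X_t\|_{S_p}^2$, and $\|D_t\|_{S_p}\leq b_t+k_t\|X_t\|_{S_p}$. Here $a_t,b_t,k_t\geq0$, and $k_t$ is deterministic with $\int k_t\,dt\leq C$. Then, with $C'$ depending only on $p,q,C$,
\[
\E\sup_{u\leq t\wedge T}\|X_u\|_{S_p}^q\leq C'\,\E\bigg[\|X_{t_0}\|_{S_p}+\Big(\int_{t_0}^{t\wedge T}a_u\,du\Big)^{1/2}+\int_{t_0}^{t\wedge T}b_u\,du\bigg]^q.
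\]
\end{lem}
\begin{proof}
Write the Hermitian dilation of the stopped martingale part as $N=\int\sum_\mu L_\mu\,d\beta_\mu$, with independent real Brownian motions $\beta_\mu$. Then $\sum L_\mu^2$ is the direct sum of the two variances. Let $\sigma^2$ be its $S_{p/2}$-norm, and let $f=(\delta+\Tr N^p)^{2/p}$. We have
\[\Tr(N^jLN^{p-2-j}L)\leq\Tr(N^{p-2}L^2),\qquad(\Tr N^{p-1}L)^2\leq\Tr N^p\cdot\Tr(N^{p-2}L^2).\]
By It\^o's formula and H\"older's inequality, $f$ has drift at most $(p-1)\sigma^2$ and quadratic variation rate at most $4f\sigma^2$. The scalar Burkholder--Davis--Gundy inequality, followed by $\delta\to0$, gives $\E\sup\|N\|_{S_p}^q\leq C_{p,q}\E(\int\sigma^2)^{q/2}$. Split $[t_0,1]$ into a bounded number of intervals on which $\int k_t\,dt$ is small. On each of them, the terms containing $k_t$ can be absorbed into the left side.
\end{proof}

The lemma holds equally for normalized norms. In our applications all dimensions and processes are deterministically bounded by $n^C$. Markov's inequality then turns $\prec$ bounds on $X_{t_0},a,b$ into a $\prec$ bound on $X$. When $k_t=0$, this also works in operator norm, by taking $p$ large.

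\subsection{Partial traces and partial transposes}

For $F,F'\in\C^{n\times n}\otimes\C^{n\times n}$, define
\[
\Lambda_{F,F'}(X)=\tr_1(FXF')=\frac1n\sum_{i,j}F_{ij}XF'_{ji},\qquad
[F]^2=\max(\|\tr_1FF^*\|,\|\tr_1F^*F\|).
\]

\begin{lem}\label{lem:tensor}
\begin{enumerate}[(a)]
\item For every $d\geq1$ and $p\in[1,\infty]$, the map $\id\otimes\Lambda_{F,F'}$ on $\C^{d\times d}\otimes\C^{n\times n}$ has $S_p\to S_p$ norm at most $[F][F']$.
\item Suppose $FF^*,F^*F\leq h^{-1}\Im F$ and $\|\tr_1F\|\leq C$. Then for $p\geq1$ and $X\in\C^{n\times n}$,
\[\|(FXF)^\st\|_{2p}\leq C'\,\frac nh\Big(\frac{\|F^\st\|}n\Big)^{1/(2p)}\|X\|_p.\]
\end{enumerate}
\end{lem}
\begin{proof}
For $p=\infty$, (a) is the Cauchy--Schwarz inequality for a block row times a block column. The dual of $\Lambda_{F,F'}$ under the trace pairing is $\Lambda_{F',F}$, which gives $p=1$. Riesz--Thorin interpolation gives the other cases.

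For (b), note that $[F]^2\leq C/h$. For unit vectors $\psi,\psi'$, Cauchy--Schwarz gives
\[|\psi^*(FXF)^\st\psi'|=\Big|\sum_{i,j,a}\psi_j^*F_{ia}XF_{aj}\psi_i'\Big|\leq n[F]^2\|X\|.\]
This is the case $p=\infty$. For $p=1$, it suffices to take $X=vw^*$ with unit vectors $v,w$, so that $\|X\|_1=1/n$. Write $F^{(v)}=(I\otimes v)^*F(I\otimes v)$. This is the transpose of $(F^\st)^{(v)}$, so
\begin{equation}\label{eq:product}
\|F^{(v)}\|\leq\|F^\st\|.
\end{equation}
Partial transposition preserves $\|\cdot\|_2$. Hence
\[
\|(FXF)^\st\|_2^2=\frac1{n^2}\Tr\big[(F^*F)^{(v)}(FF^*)^{(w)}\big]\leq\frac1{n^2}\cdot\frac{\|F^\st\|}h\cdot\frac{Cn}h,
\]
which is the case $p=1$. Interpolation completes the proof.
\end{proof}

\subsection{Global estimates and analytic continuation}

We use the following cases of \cite[Theorems 2.4 and 4.2]{FM}.

\begin{lem}[Fan--Ma]\label{lem:FM}
Fix $\delta>0$. The following hold uniformly over deterministic unit vectors $u,v,u',v'\in\C^n$.
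\begin{enumerate}[(a)]
\item Under Assumption \ref{asp:main}, for $\Im z\geq\delta$ and $|z|\leq1/\delta$, we have $m-m_0\prec n^{-1}$ and $(u\otimes v)^*(G-G_0)(u'\otimes v')\prec n^{-1/2}$.
\item Fix $t\in(0,1]$. Let $H$ be a complex Wigner matrix, and let $B'$ be deterministic with $\|B'\|\leq1/\delta$ and $\Im B'\leq-\delta$. Set $\widetilde G=(\sqrt t\,H\otimes I+I\otimes B'+\Theta\otimes\Xi)^{-1}$. Let $\widetilde M=n^{-1}\sum_i\widetilde M_i$, with $\widetilde M_i=(B'+\theta_i\Xi-t\widetilde M)^{-1}$, be the solution with $\Im\widetilde M>0$. Then
\[
\|\tr_1\widetilde G-\widetilde M\|\prec n^{-1},\qquad\Big\|\sum_{i,j}\bar u_iv_j(\widetilde G_{ij}-\delta_{ij}\widetilde M_i)\Big\|\prec n^{-1/2}.
\]
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:cont}
Let $f$ be a random holomorphic function on the disc $|w-z|<r$, with values in a finite-dimensional normed space and $\|f\|\leq n^C$. Let $\zeta\geq n^{-C}$ be deterministic. Suppose that for each fixed $\sigma>0$, $\|f(w)\|\prec\zeta$ uniformly over the points of the disc with $\Im(w-z)\geq\sigma r$. Then $\|f(z)\|+r\|f'(z)\|\prec\zeta$.
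\end{lem}
\begin{proof}
Rescale so that $z=0$ and $r=1$. By Cauchy's estimate and a union bound over a net, the hypothesis holds simultaneously on the straight side of $\{|w|<1/2,\ \Im w<\sigma\}$. Seen from any point with $|w|\leq\sigma/2$, the curved side has harmonic measure $O(\sigma)$. Since $\log\|f\|$ is subharmonic, $\sup_{|w|\leq\sigma/2}\|f(w)\|\prec n^{O(\sigma)}\zeta$. Apply Cauchy's estimate and note that $\sigma$ is arbitrary.
\end{proof}

\section{Analysis of a resolvent with deterministic blocks}\label{sec:general}

In this section $G=(A\otimes I+Z-z)^{-1}$, where $Z=\sum_iE_{ii}\otimes Z_i$ is deterministic. We let $M,M_i$ solve \eqref{eq:MDE} and set $\bM=\sum_iE_{ii}\otimes M_i$.

\begin{asp}\label{asp:general}
The matrix $A$ is as in Assumption \ref{asp:main}(a). The $Z_i\in\C^{n\times n}$ are Hermitian, $\|Z_i\|\leq\upsilon$, and
\begin{equation}\label{eq:expander}
\frac1n\sum_i\|[Z_i,X]\|_2^2\geq\kappa\|X-\av X\|_2^2\qquad\text{for all }X\in\C^{n\times n}.
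\end{equation}
If $s<1$, we also assume $Z_i=B+\theta_i\Xi$ with $B$ deterministic and $\|B\|,\|\Theta\|,\|\Xi\|\leq\upsilon$.
\end{asp}

\begin{thm}\label{thm:general}
Under Assumption \ref{asp:general}, the estimates of Theorem \ref{thm:main} hold with $(\av M,M,\bM)$ in place of $(m_0,M_B,G_0)$, uniformly over $z$ with $\Im M(z)\geq\kappa$ and $\eta\geq n^{-2+\epsilon}$.
\end{thm}

\subsection{Stability of the fixed-point equation}

Set $W=\Im M$ and $V=\eta+W$, and define
\[
\Phi_0(X)=\frac1n\sum_iM_iXM_i^*,\qquad\Phi_0^*(X)=\frac1n\sum_iM_i^*XM_i,\qquad\Psi_0(X)=\frac1n\sum_iM_iXM_i.
\]
Since $\Im M_i=M_iVM_i^*=M_i^*VM_i$, we have
\begin{equation}\label{eq:PF}
\Phi_0(V)=\Phi_0^*(V)=W.
\end{equation}
Assume $W\geq\kappa$ for the rest of this section. Then $\|M_i\|\leq1/\kappa$. Also $|z|\leq C$ by \eqref{eq:Mrep}, so $\|M_i^{-1}\|\leq C$.

\begin{lem}\label{lem:stab}
Let $Z_i$ be self-adjoint elements of $\C^{n\times n}$ or $\cA$ with $\|Z_i\|\leq\upsilon$, and let $\Im M(z)\geq\kappa$. Condition \eqref{eq:expander} is not required.
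\begin{enumerate}[(a)]
\item For $t\in[0,1]$, the map $(1-t\Psi_0)^{-1}$ is bounded by $C$ in operator norm. In the matrix case, also $\|(1-t\Psi_0)^{-1}\|_{2\to2}\leq C$.
\item $M$ and the $M_i$ extend holomorphically to the disc $|w-z|<c$. There, $\|M_i\|,\|M'\|\leq C$ and $\Im M\geq\kappa/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Normalize $X$ by $\|V^{-1/2}XV^{-1/2}\|=1$, and set $\delta=\|X-\Psi_0X\|$ and
\[
P=\begin{pmatrix}V&X\\X^*&V\end{pmatrix},\qquad N_i=\begin{pmatrix}M_i&0\\0&M_i^*\end{pmatrix},\qquad N=\frac1n\sum_iN_i.
\]
Then $P$ is positive and not invertible. By \eqref{eq:PF},
\begin{equation}\label{eq:block}
0\leq\frac1n\sum_iN_iPN_i^*=\begin{pmatrix}W&\Psi_0X\\(\Psi_0X)^*&W\end{pmatrix}\leq P+\delta.
\end{equation}
Since $W\leq(1-c\eta)V$, the first inequality shows that $\Psi_0$ is a strict contraction for the norm $\|V^{-1/2}\cdot V^{-1/2}\|$. Thus $1-t\Psi_0$ is invertible, and $(1-t)\|X\|\leq C\|(1-t\Psi_0)X\|$. It follows that $\delta\leq C\|(1-t\Psi_0)X\|$, so it suffices to show $\delta\geq c$.

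Consider the seminorm $|\xi|_P=\|P^{1/2}\xi\|$. By convexity and \eqref{eq:block}, $|N^*\xi|_P\leq|\xi|_P+\sqrt\delta\|\xi\|$. Iterating and summing the exponential series gives, for $u>0$,
\begin{equation}\label{eq:semigroup}
|e^{iuN^*}\xi|_P\leq e^{Cu}\big(|\xi|_P+\sqrt\delta\|\xi\|\big).
\end{equation}
Every $\xi=(\xi_1,\xi_2)$ satisfies $|\xi|_P\geq\big|\|V^{1/2}\xi_1\|-\|V^{1/2}\xi_2\|\big|$. Choose a unit vector $\xi$ with $|\xi|_P$ arbitrarily small; then $\|\xi_1\|\geq c$. Because $W\geq\kappa$, we have $\|e^{iuM^*}\xi_1\|\geq ce^{\kappa u}$ and $\|e^{iuM}\xi_2\|\leq1$. For a large constant $u$, the left side of \eqref{eq:semigroup} is therefore at least $1$. Hence $\delta\geq c$.

The map $\Psi_0$ is its own dual under $(X,X')\mapsto\av{XX'}$. For matrices, the bound thus holds in $\|\cdot\|_1$, and in $\|\cdot\|_2$ by interpolation.

For (b), the map $(X,w)\mapsto X-n^{-1}\sum_i(Z_i-w-X)^{-1}$ is bounded and holomorphic within distance $\kappa/4$ of $(M,z)$. Its derivative in $X$ at $(M,z)$ is $1-\Psi_0$. The quantitative implicit function theorem gives the extension. By uniqueness, it agrees with $M(w)$ on $\C^+$.
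\end{proof}

For $t\in[0,1]$, set
\[
\eta_t=\eta+1-t,\quad W_t=\eta+(1-t)W,\quad\bar\Phi_t=\Phi_0(1-t\Phi_0)^{-1},\quad\bar\Psi_t=\Psi_0(1-t\Psi_0)^{-1}.
\]
Then $c\eta_t\leq W_t\leq C\eta_t$, and $(1-t\Phi_0)V=W_t$ by \eqref{eq:PF}. Let $\Pi$ be the orthogonal projection of $(\C^{n\times n},\|\cdot\|_2)$ onto $\C W$.

\begin{lem}\label{lem:gap}
Under \eqref{eq:expander}, the map $1-t\Phi_0$ is invertible, $\bar\Phi_t(W_t)=\bar\Phi_t^*(W_t)=W$, and
\[\|\bar\Phi_t\|_{2\to2}\leq C/\eta_t,\qquad\|\bar\Phi_t-\Pi\bar\Phi_t\Pi\|_{2\to2}\leq C.\]
\end{lem}
\begin{proof}
Let $U=(1-t\Phi_0)(XV)$ and $X^\circ=X-\av X$. Expanding the square and using \eqref{eq:PF},
\[
\Re\av{X^*VU}=(1-t)\av{X^*VXV}+\frac{t\eta}2\av{(X^*X+XX^*)V}+\frac t{2n}\sum_i\|V^{1/2}[M_i,X]V^{1/2}\|_2^2.
\]
We have $[Z_i,X]=-M_i^{-1}[M_i,X]M_i^{-1}+n^{-1}\sum_j[M_j,X]$. So \eqref{eq:expander} implies
\begin{equation}\label{eq:coercive}
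\|X^\circ\|_2^2+\eta_t\|X\|_2^2\leq C\|X\|_2\|U\|_2.
\end{equation}
This gives invertibility and $\eta_t\|X\|_2\leq C\|U\|_2$. Consequently $(1-t\Phi_0)(X^\circ V)=U-\av XW_t$ has norm at most $C\|U\|_2$. Applying \eqref{eq:coercive} to $X^\circ$ gives $\|X^\circ\|_2\leq C\|U\|_2$. Since $XV=\av XW+\eta\av X+X^\circ V$, we obtain $\|(1-\Pi)(1-t\Phi_0)^{-1}\|_{2\to2}\leq C$. The same argument with $M_i^*$ applies to $\Phi_0^*$. This proves the bounds, and the identities follow from \eqref{eq:PF}.
\end{proof}

\subsection{Characteristic flow}

Let $t_0=1-s$, and start the Brownian motion $H_t$ at $H_{t_0}=\sqrt{t_0}\,A_0$. Define
\[G_t=\big(H_t\otimes I+Z-z-(1-t)I\otimes M\big)^{-1},\qquad\ell_t=n^2\eta_t\geq n^\epsilon.\]
At $t=1$ this has the law of the resolvent in Theorem \ref{thm:general}. From now on we usually omit the subscript $t$ on random matrices. The Ward identity $\Im G=GW_tG^*=G^*W_tG$ gives
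\begin{equation}\label{eq:ward}
GG^*,\ G^*G\leq C\eta_t^{-1}\Im G,\qquad\|G\|\leq C/\eta_t.
\end{equation}
By It\^o's formula,
\begin{equation}\label{eq:ito}
dG_{ij}=-\sum_{a,b}G_{ia}G_{bj}\,dH_{ab}+(G\Delta G)_{ij}\,dt,\qquad\Delta=\tr_1G-M.
\end{equation}
Along with $\Delta$, we follow
\[Y=G^\st,\qquad\Gamma=\tr_2G,\qquad\Phi=\Lambda_{G,G^*},\qquad\Psi=\Lambda_{G,G},\]
and the error $\cE=\|\Phi-\bar\Phi_t\|_{2\to2}+\|\Psi-\bar\Psi_t\|_{2\to2}$. We also follow the \emph{realignment} $R\in\C^{n^2\times n^2}$, whose column with index $(i,j)$ is $n^{-1}\sum_\beta e_\beta\otimes G_{ij}e_\beta$.

\begin{lem}\label{lem:initial}
At time $t_0$, for deterministic unit vectors $\x,\y$,
\[
\|\Delta\|\prec n^{-1},\qquad\|Y\|\prec1,\qquad\cE+\|G_{ij}-\delta_{ij}M_i\|+|\x^*(G-\bM)\y|\prec n^{-1/2}.
\]
\end{lem}

For GUE, that is $s=1$, this is immediate because the flow starts from $\bM$. The case $s<1$ is proved in Appendix \ref{app:initial}, by comparison with the GUE case of the results below.

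In the rest of this section, $\prec$ bounds along a stopped flow hold simultaneously at all times up to the stopping time, unless stated otherwise. Our bounds change by a constant factor when $\eta_t$ is halved, so it suffices to apply Lemma \ref{lem:mart} at $O(\log n)$ times.

\subsection{Bootstrapping}

\begin{prop}\label{prop:flow}
For $t_0\leq t\leq1$,
\[
\|\Delta\|\prec\ell_t^{-1/2},\quad\|Y\|\prec\eta_t^{-1/2},\quad\|\Gamma\|\prec1,\quad
\cE\prec n^{-1/2}+\ell_t^{-1/2}\eta_t^{-1},\quad\|R\|_{S_4}^4\prec1+(n\eta_t)^{-2}.
\]
\end{prop}
\begin{proof}
We may assume $\epsilon\leq1$. Fix an even integer $p\geq100/\epsilon$, and set $K=n^{2/p}\leq n^{\epsilon/50}$ and $L=n^{\epsilon/(20p)}$. Let $T$ be the first time at which one of
\begin{equation}\label{eq:stop}
\|\Gamma\|<L,\qquad\|\Delta\|<K\ell_t^{-1/2},\qquad\|Y\|_{2p}<L\eta_t^{-1/2},\qquad\cE<n^{-\epsilon/4}\eta_t^{-1}
\end{equation}
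fails, with $T=1$ if none does. By Lemma \ref{lem:initial}, all four hold at $t_0$ w.o.p. We will improve each of them by a power of $n$ up to time $T$.

For $t<T$, \eqref{eq:ward} and \eqref{eq:stop} give
\begin{equation}\label{eq:apriori}
[G]^2\leq C/\eta_t,\qquad\|\tr_2GG^*\|+\|\tr_2G^*G\|\leq CL/\eta_t,\qquad\|Y\|\leq n^{1/p}\|Y\|_{2p}\leq K\eta_t^{-1/2}.
\end{equation}
Set $\gamma_t=\eta_t+n^{-\epsilon/4}$. For every fixed $a>0$ we have $\int\gamma_t^a\eta_t^{-1}dt\leq C_a$, so $C\gamma_t^a/\eta_t$ may serve as $k_t$ in Lemma \ref{lem:mart}.

By Lemmas \ref{lem:stab} and \ref{lem:gap}, the maps $\Psi$ and $\Phi-\Pi\Phi\Pi$ have $2\to2$ norm at most $C\gamma_t/\eta_t$. This norm is unchanged by tensoring with an identity. Also $\Pi\Phi\Pi(X)=\lambda\av{WX}W$ with $0\leq\lambda\leq C/\eta_t$. Interpolating with the case $p=\infty$ of Lemma \ref{lem:tensor}(a), we obtain for $r\geq2$ and every positive $P\in\C^{d\times d}\otimes\C^{n\times n}$
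\begin{align}
\|\Psi(X)\|_r&\leq C\gamma_t^{2/r}\eta_t^{-1}\|X\|_r,\label{eq:mix1}\\
\|(\id\otimes\Phi)P\|_{S_r}&\leq C\eta_t^{-1}\Big((dn)^{1/r}\|\tr_2P\|+\gamma_t^{2/r}\|P\|_{S_r}\Big).\label{eq:mix2}
\end{align}
The second bound also holds for $\Phi^*$.

\smallskip\noindent\emph{Step 1: the realignment.}
By \eqref{eq:ito}, the row variance of $R$ is $(\id\otimes\Phi)(RR^*)$. Here $\tr_2RR^*=n^{-2}(\tr_1G^*G)^\top$ has norm at most $C/\ell_t$. The quadratic form of the column variance, at a matrix $U$ with $\|U\|_F=1$, is
\[
\frac1{n^3}\sum_{a,b}\Big\|\sum_{i,j}U_{ij}G_{ia}G_{bj}\Big\|_F^2=\frac1{n^3}\|Y(U\otimes I)Y\|_F^2\leq\frac{\|Y\|^4}{n^2}\leq\frac{K^4}{\ell_t\eta_t}.
\]
The operator norm of the drift is the supremum over $\|U\|_F=\|X\|_F=1$ of
\[
\frac1n\big|\Tr[G\Delta G(U\otimes X)]\big|\leq\frac{\|\Delta\|}n\|(I\otimes X)G\|_F\|G(U\otimes I)\|_F\leq\frac{CK^2}{\ell_t^{1/2}\eta_t},
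\]
where we used \eqref{eq:apriori}. At time $t_0$ we have $\|R\|_F=\|G\|_2\leq C$. Lemma \ref{lem:mart} and \eqref{eq:mix2} now give, for each fixed integer $r\geq2$,
\begin{equation}\label{eq:R}
\|R\|_{S_{2r}}\prec1+K^2n^{1/r}\ell_t^{-1/2}.
\end{equation}
Taking $r=p$ shows $\|R\|\prec1$.

\smallskip\noindent\emph{Step 2: the second partial trace.}
The martingale coefficients of $\Gamma$ are $J^{ab}_{ij}=-\av{G_{ia}G_{bj}}$. For any $X$, the definition of $R$ gives $n^{-1}\sum_{b,j}|\av{XG_{bj}}|^2\leq\|R\|^2\|X\|_2^2$. Taking $X=\sum_i\bar u_iG_{ia}$ for a unit vector $u$ and summing over $a$,
\[\frac1n\sum_{a,b}\|u^*J^{ab}\|^2\leq\|R\|^2\,u^*(\tr_2GG^*)u\prec L/\eta_t.\]
The column variance is bounded in the same way. By Cauchy--Schwarz, the drift has norm at most $CL\|\Delta\|/\eta_t\leq C/\eta_t$. Hence $\|\Gamma\|\prec L^{1/2}$.

\smallskip\noindent\emph{Step 3: the first partial trace.}
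Taking $\tr_1$ in \eqref{eq:ito} gives
\[d\Delta=-\frac1n\sum_{a,b}(Y^2)_{ab}\,dH_{ab}+\Psi(\Delta)\,dt.\]
The variances are $n^{-2}\tr_1(Y^2Y^{*2})$ and $n^{-2}\tr_1(Y^{*2}Y^2)$. In $\|\cdot\|_{p/2}$, each is at most $n^{-2}\|Y\|_{2p}^4\leq L^4/(\ell_t\eta_t)$. By Lemma \ref{lem:mart} and \eqref{eq:mix1},
\begin{equation}\label{eq:Deltap}
\|\Delta\|_p\prec L^2\ell_t^{-1/2},\qquad\text{and hence}\qquad\|\Delta\|\prec n^{1/p}L^2\ell_t^{-1/2}\leq K^{2/3}\ell_t^{-1/2}.
\end{equation}

\smallskip\noindent\emph{Step 4: the partial transpose.}
The $(j,j')$ block of the row variance of $Y$ is
\[\frac1n\sum_{i,a,b}G_{ia}G_{bj}G_{bj'}^*G_{ia}^*=\Phi\big((YY^*)_{jj'}\big).\]
With the analogous computation for columns, the two variances are
\begin{equation}\label{eq:Yvar}
(\id\otimes\Phi)(YY^*)\qquad\text{and}\qquad(\id\otimes\Phi^*)(Y^*Y).
\end{equation}
Cyclicity of the trace gives $\tr_2YY^*=(\tr_2G^*G)^\top$ and $\tr_2Y^*Y=(\tr_2GG^*)^\top$. By \eqref{eq:mix2} and \eqref{eq:apriori}, both variances are therefore bounded in $\|\cdot\|_p$ by
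\[CL\eta_t^{-2}+C\gamma_t^{2/p}\eta_t^{-1}\|Y\|_{2p}^2.\]
For the drift, we have $\|Y\|/n\leq K\ell_t^{-1/2}\leq n^{-2\epsilon/5}$. Lemma \ref{lem:tensor}(b) and \eqref{eq:Deltap} give
\[\|(G\Delta G)^\st\|_{2p}\prec\frac n{\eta_t}\,n^{-\epsilon/(5p)}L^2\ell_t^{-1/2}\leq\eta_t^{-3/2}.\]
Lemma \ref{lem:mart} yields $\|Y\|_{2p}\prec L^{1/2}\eta_t^{-1/2}$.

\smallskip\noindent\emph{Step 5: the maps $\Phi$ and $\Psi$.}
Let $\Lambda=\Lambda_{G,G'}$ with $G'\in\{G,G^*\}$. The cross-variation of the two resolvents is $\Lambda\circ\Lambda\,dt$. Thus
\[d\Lambda=\Lambda^2\,dt+D\,dt+dN,\]
where $N$ is a martingale starting at zero, and $D$ arises from the drift in \eqref{eq:ito}. Since $[G\Delta G]\leq\|\Delta\|\|G\|[G]$, Lemma \ref{lem:tensor}(a) gives $\|D\|_{2\to2}\leq C\|\Delta\|/\eta_t^2$.

As an operator on $(\C^{n\times n},\|\cdot\|_2)$, the map $\Lambda$ is represented by the matrix $n^{-1}\sum_{i,j}G_{ij}\otimes(G'^\top)_{ij}$. The coefficient of $dH_{ab}$ arising from its first factor is
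\begin{equation}\label{eq:threeleg}
-\frac1n\sum_{i,j}G_{ia}G_{bj}\otimes(G'^\top)_{ij}=-\frac1n\big(Y_{[12]}\,G'^\top_{[13]}\,Y_{[12]}\big)_{ab},
\end{equation}
where the brackets indicate factors of $(\C^n)^{\otimes3}$. The second factor contributes $-n^{-1}(\widetilde Y_{[13]}G_{[12]}\widetilde Y_{[13]})_{ba}$, where $\widetilde Y=(G'^\st)^\top$ has norm $\|Y\|$. Both variances thus have operator norm at most $Cn^{-2}\|Y\|^4\|G\|^2\leq CK^4/(\ell_t\eta_t^3)$. Hence $\|N\|_{2\to2}\prec K^2\ell_t^{-1/2}\eta_t^{-1}$.

The corresponding deterministic map $\bar\Lambda\in\{\bar\Psi_t,\bar\Phi_t\}$ solves $\partial_t\bar\Lambda=\bar\Lambda^2$. With $\cD=\Lambda-\bar\Lambda$, we have $\Lambda^2-\bar\Lambda^2=\bar\Lambda\cD+\cD\bar\Lambda+\cD^2$. For $\Lambda=\Psi$, we use $\|\bar\Lambda\|_{2\to2}\leq C$. For $\Lambda=\Phi$, the Ward identity and Lemma \ref{lem:gap} give $\cD(W_t)=\cD^*(W_t)=\Im\Delta$. Since $W_t=\eta_tW+\eta(I-W)$,
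\[\|\cD\Pi\|_{2\to2}+\|\Pi\cD\|_{2\to2}\leq C\eta_t^{-1}\big(\|\Delta\|+\eta\|\cD\|_{2\to2}\big).\]
Combining this with Lemma \ref{lem:gap} and \eqref{eq:stop}, in both cases
\[
\|\Lambda^2-\bar\Lambda^2\|_{2\to2}\leq C\Big(1+\frac\eta{\eta_t^2}+\frac{n^{-\epsilon/4}}{\eta_t}\Big)\|\cD\|_{2\to2}+\frac{C\|\Delta\|}{\eta_t^2}.
\]
The factor in parentheses has bounded integral. Gronwall's inequality, applied pathwise, gives $\cE\prec n^{-1/2}+K^2\ell_t^{-1/2}\eta_t^{-1}$.

\smallskip
Steps 2--5 improve all four conditions in \eqref{eq:stop}. By continuity, $T=1$ w.o.p. As $p$ is arbitrarily large, the proposition follows; its last bound is \eqref{eq:R} with $r=2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Proposition \ref{prop:flow} at $t=1$ gives the first two bounds of (b). For the remaining bounds we continue to stop at $T$, so that \eqref{eq:mix2} is available.

\begin{proof}[Proof of the block estimate]
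Let $g_t=1+(n\eta_t)^{-1}$ and fix $0<\nu<\epsilon/4$. Stop also when $\max_i\|G_{ii}\|$ reaches $n^\nu g_t$. The row variance of $G_{ij}$ is $n^{-1}\sum_aG_{ia}(YY^*)_{jj}G_{ia}^*$. By \eqref{eq:ward}, its norm is at most $C\|Y\|^2\|G_{ii}\|/(n\eta_t)\prec n^\nu g_t/(n\eta_t^2)$. The column variance satisfies the same bound. The drift has norm at most $Cn^\nu g_t\|\Delta\|/\eta_t$. Lemmas \ref{lem:mart} and \ref{lem:initial} give
\[\|G_{ij}-\delta_{ij}M_i\|\prec n^{\nu/2}\Big(\frac{g_t}{n\eta_t}\Big)^{1/2}+n^\nu g_t\ell_t^{-1/2}.\]
The right side is at most $2n^{\nu/2}g_t$, so w.o.p.\ the additional stopping does not occur. Set $t=1$ and note that $\nu$ is arbitrary.
\end{proof}

\begin{proof}[Proof of (c)]
Stop also when $|\x^*G\x|+|\y^*G\y|$ reaches $2/\kappa+1$. Before that time, $v=G\y$ and $v'=G^*\x$ have squared norms at most $C/\eta_t$.

We first bound the matrix $X_v$ with columns $v_i$. Its row variance is $\Phi(X_vX_v^*)$, and $\av{X_vX_v^*}\leq C/(n\eta_t)$. The quadratic form of its column variance at a unit vector $u$ is
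\[\frac1n\sum_b\|Y(u\otimes v_b)\|^2\prec\frac1{n\eta_t^2}.\]
The operator norm of its drift is the supremum of $|(u\otimes w)^*G\Delta v|$ over unit vectors $u,w$. By \eqref{eq:ward} and \eqref{eq:product}, $\|G^*(u\otimes w)\|^2\leq C\|Y\|/\eta_t$. The drift is therefore $O_\prec(n^{-1}\eta_t^{-7/4})$. Since $n^{-1}\eta_t^{-3/4}\leq(n\eta_t)^{-1/2}$, Lemma \ref{lem:mart} and \eqref{eq:mix2}, with $d=1$ and $r$ arbitrarily large, give
\[\|X_v\|\prec1+(n\eta_t)^{-1/2}.\]

The variance of the scalar process $\x^*G\y$ is now
\[\frac1n\sum_{a,b}|v_a'^*v_b|^2\leq\frac{\|v'\|^2\|X_v\|^2}n\prec\frac1{n\eta_t}+\frac1{n^2\eta_t^2},\]
and its drift is at most $C\|\Delta\|/\eta_t$. Hence $|\x^*(G-\bM)\y|\prec n^{-1/2}+\ell_t^{-1/2}$. The same holds for the pairs $(\x,\x)$ and $(\y,\y)$. As $\|\bM\|\leq1/\kappa$, w.o.p.\ the additional stopping does not occur.
\end{proof}

\begin{proof}[Proof of (a)]
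The process $\av G$ has drift $\av{\Psi(\Delta)}$ and variance $n^{-2}\|\tr_2G^2\|_2^2$. By Proposition \ref{prop:flow} and Lemma \ref{lem:stab}, the drift is $O_\prec(\ell_t^{-1/2}+\ell_t^{-1}\eta_t^{-1})$. Its integral is $O_\prec(n^{-1}+\ell_1^{-1})$. We claim that, uniformly over deterministic times $t$,
\begin{equation}\label{eq:G2}
\|\tr_2G_t^2\|_2\prec\eta_t^{-1/2}+\ell_t^{-1/2}\eta_t^{-1}.
\end{equation}
The integrated variance is then $O_\prec(n^{-2}+\ell_1^{-2})$, and (a) follows from Lemmas \ref{lem:mart} and \ref{lem:initial}.

To prove \eqref{eq:G2}, let $S$ be the flip of $\C^n\otimes\C^n$. Both variances of $\Gamma$ have normalized trace
\[\frac1{n^2}\sum_{i,j,a,b}|\av{G_{ia}G_{bj}}|^2=\|R^\top SR\|_F^2\leq\|R\|_{S_4}^4\prec1+(n\eta_t)^{-2}.\]
The drift of $\Gamma$ is $O_\prec(\ell_t^{-1/2}/\eta_t)$. For $u\leq t$ with $\eta_u\leq2\eta_t$, Lemma \ref{lem:mart} with $p=2$ therefore gives
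\begin{equation}\label{eq:increment}
\|\Gamma_t-\Gamma_u\|_2\prec\eta_t^{1/2}+\ell_t^{-1/2}.
\end{equation}
By Lemma \ref{lem:stab}(b) and \eqref{eq:ward}, $G_t$ and $G_u$ are holomorphic in the spectral argument $w$ on $|w-z|<c\eta_t$, with norms at most $C/\eta_t$. When $\Im w\geq\eta$, the hypotheses of this section hold at $w$ with $\kappa/2$, and so does \eqref{eq:increment}. By Lemma \ref{lem:cont}, $\|\partial_z(\Gamma_t-\Gamma_u)\|_2$ is dominated by the right side of \eqref{eq:G2}. Summing over dyadic times and using $\|\partial_z\Gamma_{t_0}\|\leq C$, the same is true of $\|\partial_z\Gamma_t\|_2$. Finally,
\[\partial_z\Gamma_t=\tr_2G_t^2+(1-t)\tr_2(G_tM'G_t),\]
and the last term has norm at most $C\|\Gamma_t\|\prec1$.
\end{proof}

\section{Analysis of the Kronecker model}\label{sec:kronecker}

We now work under Assumption \ref{asp:main} and check the hypotheses of Theorem \ref{thm:general} for $Z_i=B+\theta_i\Xi$. We use the standard fact that $\|B\|\leq3$ w.o.p.

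\begin{lem}\label{lem:expander}
With overwhelming probability, \eqref{eq:expander} holds with a constant $c>0$ in place of $\kappa$.
\end{lem}
\begin{proof}
The left side of \eqref{eq:expander} equals $\|[B+\av\Theta\Xi,X]\|_2^2+\Var\Theta\,\|[\Xi,X]\|_2^2$. Separating real and imaginary parts, it suffices to bound $\|[B,X]\|_F+\|[\Xi,X]\|_F$ from below for traceless Hermitian $X$ with $\|X\|_F=1$.

By Assumption \ref{asp:main}(b), there is $c_0>0$ such that at least $c_0n$ entries of $\Xi$ exceed $\av\Xi+c_0$, and at least $c_0n$ are below $\av\Xi-c_0$. Consider the projections $P_x=\mathbf1(\Xi\leq x)$ for $|x-\av\Xi|\leq c_0$. There are at most $n$ of them. We claim that for a small constant $\delta>0$, w.o.p.,
\begin{equation}\label{eq:cut}
\|(I-S)BS\|_F\geq\delta\sqrt r
\end{equation}
for every orthogonal projection $S$ of rank $1\leq r\leq n/2$ that commutes with some $P_x$.

Fix $P_x$, with range and kernel of dimensions $n_1,n_2\geq c_0n$. Fix also the ranks $r_1,r_2$ of $S$ on these subspaces. The Grassmannian of $r_k$-planes in $\C^{n_k}$ has a $\delta$-net in operator norm of size at most $(C/\delta)^{2r_k(n_k-r_k)}$ \cite{Sz}. If \eqref{eq:cut} fails and $\|B\|\leq3$, some $S'$ in the product net satisfies $\|(I-S')BS'\|_F\leq10\delta\sqrt r$. Conditionally on $B_0$, this block consists of $r(n-r)$ independent complex Gaussians of variance $s/n$. Bounding their joint density by its maximum, the event has probability at most $(C\delta)^{2r(n-r)}$.

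One of the ratios $r_k/n_k$ is at least $r/n$, and the other is at most $1/2$. Hence
\[r(n-r)-\sum_kr_k(n_k-r_k)=r_1(n_2-r_2)+r_2(n_1-r_1)\geq c_0^2rn/2.\]
The union bound over the net is thus at most $C^{rn}\delta^{c_0^2rn}\leq e^{-n}$ for small $\delta$. Summing over $P_x,r_1,r_2$ proves the claim.

Now suppose both commutators have Frobenius norm at most $\rho$, with $\rho$ small. Then
\[\int\|[P_x,X]\|_F^2\,dx\leq\sum_{\alpha,\beta}|\xi_\alpha-\xi_\beta||X_{\alpha\beta}|^2\leq\rho.\]
So for some $P=P_x$, the traceless matrix $X'=PXP+(I-P)X(I-P)$ satisfies $\|X-X'\|_F^2\leq C\rho$. It follows that $\|[B,X']\|_F^2\leq C\rho\|X'\|_F^2$. In a joint eigenbasis of $X'$ and $P$,
\[\|[B,X']\|_F^2=\sum_{\mu,\nu}|B_{\mu\nu}|^2(X'_{\mu\mu}-X'_{\nu\nu})^2.\]
The graph with edge weights $|B_{\mu\nu}|^2$ has degrees at most $9$. By \eqref{eq:cut}, its edge expansion is at least $\delta^2$. Cheeger's inequality bounds the last display below by $c\delta^4\|X'\|_F^2$. Hence $\rho\geq c$.
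\end{proof}

\begin{lem}\label{lem:transfer}
Uniformly over $z\in\bD_\kappa$, we have $\Im M_B(z)\geq\kappa/8$ w.o.p.
\end{lem}
\begin{proof}
We use the following case of \cite[Theorem 4.7]{AEKN}. For fixed Hermitian matrices $L_0,L_1,L_2$ and fixed $\delta>0$, the spectrum of $L_0\otimes I+L_1\otimes B+L_2\otimes\Xi$ lies w.o.p.\ within $\delta$ of the spectrum of $L_0\otimes1+L_1\otimes\sfb+L_2\otimes\Xi$, uniformly over diagonal $\|\Xi\|\leq\upsilon$. Indeed, the latter is the self-consistent spectrum of \cite{AEKN} when all entries of $B$ have variance $1/n$. Replacing the diagonal of $B$ to arrange this changes $B$ by $O_\prec(n^{-1/2})$.

For a self-adjoint polynomial $P$ in two variables and real $x$, the polynomial $P-x$ is the Schur complement of such a pencil with respect to a block that has a polynomial inverse \cite{And}. So one has a bounded inverse exactly when the other does. Using a finite net of values of $x$, the spectrum of $P(B,\Xi)$ lies w.o.p.\ within any fixed distance of that of $P(\sfb,\Xi)$. By another finite net, this is uniform over $P$ with bounded degree and coefficients.

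Let $z'=z+i\delta$ for a small constant $\delta$. Lemma \ref{lem:stab}(b) gives $\Im\m_b(z')\geq\kappa/2$. Approximate $x\mapsto(x-z')^{-1}$ by a polynomial, to within $\kappa/20$ on $|x|\leq5+\upsilon^2$, and substitute in \eqref{eq:Mrep}. This gives one polynomial $P$ as above such that $P(\sfb,\Xi)$ and $P(B,\Xi)$ are within $\kappa/20$ of $\Im\m_b(z')$ and $\Im M_B(z')$, respectively. Hence $\Im M_B(z')\geq\kappa/4$ w.o.p. Lemma \ref{lem:stab}(b), applied at $z'$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition on $B$, on the event that $\|B\|\leq3$ and the conclusions of Lemmas \ref{lem:expander} and \ref{lem:transfer} hold. Theorem \ref{thm:general} gives (b). It also gives (a) and (c) with $\av{M_B}$ and $\bM$ in place of $m_0$ and $G_0$.

For deterministic unit vectors $u,v\in\C^n$, consider
\[f_1(w)=\av{M_B(w)}-m_0(w),\qquad f_2(w)=u^*\big(M_i(w)-G_0(w)_{ii}\big)v,\]
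both set to zero outside this event. By Lemma \ref{lem:stab}(b) for $M_B$ and $\m_b$, they extend to bounded holomorphic functions on $|w-z|<c$. When $\Im w$ is bounded below by a constant, the two parts of Lemma \ref{lem:FM} approximate the same resolvent. They give $f_1(w)\prec n^{-1}$ and $f_2(w)\prec n^{-1/2}$. By Lemma \ref{lem:cont}, these bounds hold at $z$. This proves (a). Since $\bM$ and $G_0$ are block diagonal,
\[|\x^*(\bM-G_0)\y|\prec n^{-1/2}\sum_i\|\x_i\|\|\y_i\|\leq n^{-1/2},\]
which proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\eta_*=n^{-2+\epsilon}$. All quantities in Theorem \ref{thm:main} are $n^C$-Lipschitz on $\cI+i[\eta_*,\kappa]$, so the estimates hold there simultaneously. An eigenvector with eigenvalue $\lambda\in\cI$ satisfies $\psi\psi^*\leq\eta_*\Im G(\lambda+i\eta_*)$. Hence $|\x^*\psi|^2\leq C\eta_*$ and $X_\psi X_\psi^*=n\tr_1\psi\psi^*\leq Cn\eta_*$ w.o.p. As $\epsilon$ is arbitrary, this proves (a).

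For (b), let $\mu$ be the empirical spectral measure of $Q$. By Theorem \ref{thm:main}(a), both $\mu$ and $\mu_0$ give mass $O_\prec(h)$ to intervals of length $h\geq\eta_*$ centered in $\cI$. Smoothing $\mathbf1_\cJ$ with the Poisson kernel therefore gives
\[(\mu-\mu_0)(\cJ)=\frac1\pi\Im\int_\cJ(m-m_0)(x+i\eta_*)\,dx+O_\prec(\eta_*).\]
Replace the segment of integration by the other three sides of the rectangle with top at height $\min(\kappa,|\cJ|+\eta_*)$. Theorem \ref{thm:main}(a) bounds the resulting integral by $O_\prec(|\cJ|/n+\eta_*)$.
\end{proof}

\section{Analysis of weak coupling}\label{sec:weak}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Write $M=\m_b(z)$, $W=\Im M$, $V=\eta+W$, and $M_i=(\sfb+\lambda\theta_i\Xi-z-M)^{-1}$. All $O(\cdot)$ bounds are in operator norm. Let $m_{sc}$ be the Stieltjes transform of the semicircle law, and set $f=m_{sc}(z-\sfb)$.

We first show that $M=f+O(\sqrt\lambda)$. By \eqref{eq:PF} and convexity, $MVM^*\leq W\leq V$ and $M^*VM\leq V$. The three-lines theorem for $V^wMV^{-w}$ on $|\Re w|\leq1/2$ then gives $\|M\|\leq1$. Let $N=(\sfb-z-M)^{-1}$. If $\|N\|\leq3$, then $M_i=N+O(\lambda)$, so $\|N\|\leq2$ for small $\lambda$. Since $\|N\|\leq1$ at $\eta=1$, continuity gives $\|N\|\leq2$ for all $\eta\in(0,1]$.

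As $N^{-1}$ is bounded, $M$ is invertible and $\Sigma=N^{-1}-M^{-1}=O(\lambda)$. Moreover $\Im\Sigma=M^{-1}W(M^*)^{-1}-V\geq0$. Thus $\zeta=z-\sfb+\Sigma$ has $\Im\zeta\geq\eta$, and $M=-(\zeta+M)^{-1}$. By uniqueness,
\[M=m_{sc}(\zeta)=i\int_0^\infty\tau(e^{-iu\sa})\,e^{iu\zeta}\,du.\]
We have $|\tau(e^{-iu\sa})|\leq C(1+u)^{-3/2}$, and Duhamel's formula gives $\|e^{iu\zeta}-e^{iu(z-\sfb)}\|\leq\min(2,C\lambda u)$. Hence both $M$ and $N$ equal $f+O(\sqrt\lambda)$.

Next, $M_i-M=-\lambda(\theta_i-\av\Theta)N\Xi N+O(\lambda^2)$. With $g=|f|^2\Im f\geq0$, \eqref{eq:PF} gives
\[
W\geq MWM^*+\frac1n\sum_i(M_i-M)W(M_i-M)^*\geq MWM^*+\lambda^2\big(\kappa f\Xi g\Xi f^*-C\sqrt\lambda\big).
\]
Iterating $k$ times,
\[W\geq\lambda^2\Big(\kappa\sum_{j=1}^kf^j\,\Xi g\Xi\,f^{*j}-C_k\sqrt\lambda\Big).\]
It remains to bound the sum below by a constant, for some constant $k$. By continuity, $\tau(g)\geq c$ on the closed rectangle $|\Re z|\leq4-\kappa$, $0\leq\Im z\leq1$.

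We use an argument of the type introduced by Powers \cite{Pow}. Write $x^\circ=x-\tau(x)$. In the $L^2$ space of the algebra generated by $\sfb$ and $\Xi$, let $\pi$ project onto the span of the alternating centered words that begin with a function of $\sfb$. Let $w$ be any of $\Xi^\circ$, $((\Xi^\circ)^2)^\circ$ and $\Xi^\circ g^\circ\Xi^\circ$, and let $e$ be a spectral projection of $\sfb$. Freeness gives $\pi w\pi=0$ and $(1-\pi)e^\circ(1-\pi)=0$. Hence $\|(1-\pi)e\|^2=\tau(e)$, and $\|ewe\|\leq2\|w\|\sqrt{\tau(e)}$. Now
\[
\Xi g\Xi=\av\Xi^2g+\tau(g)\Var\Xi+\av\Xi(g\Xi^\circ+\Xi^\circ g)+\tau(g)((\Xi^\circ)^2)^\circ+\Xi^\circ g^\circ\Xi^\circ.
\]
Since $e$ commutes with $g$, we obtain $e\,\Xi g\Xi\,e\geq c_1e$ for a constant $c_1>0$, whenever $\tau(e)$ is below a small constant. Choose finitely many continuous real functions $h_l$ on $[-2,2]$, with short supports and $\sum_lh_l^2=1$. Then $\sum_lh_l(\sfb)\,\Xi g\Xi\,h_l(\sfb)\geq c_1$.

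For $z$ in the closed rectangle, $x\mapsto m_{sc}(z-x)$ is continuous, injective and non-vanishing on $[-2,2]$. By Walsh's theorem, complex polynomials are dense in the continuous functions on an arc. So each $h_l(\sfb)$ is a norm limit of polynomials in $f$ without constant term. By compactness in $z$, there are such polynomials $q_l$, with uniformly bounded coefficients and degree at most a constant $k$, for which
\[\frac{c_1}2\leq\sum_lq_l(f)\,\Xi g\Xi\,q_l(f)^*\leq C\sum_{j=1}^kf^j\,\Xi g\Xi\,f^{*j}.\]
The second inequality is Cauchy--Schwarz. This completes the proof.
\end{proof}

\appendix

\section{Non-Gaussian initial data}\label{app:initial}

\begin{proof}[Proof of Lemma \ref{lem:initial} for $s<1$]
Let $A_2$ be an independent GUE matrix. For $u\in[0,1]$, let $G$ denote $G_{t_0}$ with $A_0$ replaced by the complex Wigner matrix $\sqrt u\,A_0+\sqrt{1-u}\,A_2$. Then $\|G\|\leq C$. Lemma \ref{lem:FM}(b) applies with $t=t_0$ and $B'=B-z-sM$, for which $\widetilde M_i=M_i$. It gives the bounds on $\Delta$ and on the blocks, uniformly in $u$. The other three bounds hold at $u=0$, by the results of Section \ref{sec:general} for the GUE flow at time $t_0$. We transfer them to all $u$.

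Let $\partial_{ab}^r$ denote any product of $r$ derivatives with respect to the entries $(a,b)$ and $(b,a)$. We will apply the cumulant expansion \cite{KKP} to functions $F=\phi^{2p}$, where $\phi$ is the $\|\cdot\|_{2p}$ norm of a matrix or scalar. It expresses $\frac d{du}\E F$, up to an arbitrarily small power of $n$, as a finite sum of expectations of terms
\begin{equation}\label{eq:cumulant}
n^{-r/2}\sum_{a\leq b}c_{ab}\,\partial_{ab}^rF,\qquad r\geq2.
\end{equation}
The coefficients $c_{ab}$ are bounded and deterministic. They vanish for $r=2$ and $a\neq b$, since the second moments match. Suppose each term is $O_\prec(\zeta(\zeta+\phi)^{2p-1})$. Then $(\zeta^{2p}+\E F)^{1/(2p)}$ has derivative $O_\prec(\zeta)$. If this holds for all large $p$, the bound $\prec\zeta$ transfers from $u=0$ to all $u$, in operator norm. Below, $k$ denotes the number of the $2p$ factors of $F$ that are differentiated.

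\smallskip\noindent\emph{Bilinear forms.}
Let $f=\x^*(G-\bM)\y$, $\phi=|f|$ and $\zeta=n^{-1/2}$. The numbers $\omega_a=\|(G\y)_a\|+\|(G^*\x)_a\|$ satisfy $\sum\omega_a^2\leq C$. We have $|\partial_{ab}f|\leq C\omega_a\omega_b$, and every higher derivative is at most $C(\omega_a^2+\omega_b^2)$. For $r\geq3$, the product of the $k$ differentiated factors, summed over $a,b$, is therefore at most $C$ if $r=k$, at most $C\sqrt n$ if $r=k+1$, and at most $Cn$ if $r\geq k+2$. The sum over $a=b$ is always at most $C$. So each contribution to \eqref{eq:cumulant} is $O(n^{-k/2}\phi^{2p-k})$, as required.

\smallskip\noindent\emph{The partial transpose.}
Let $\phi=\|Y\|_{2p}$ and $\zeta=1$. Each block of $\partial_{ab}^rG$ is a sum of terms $G_{ia'}XG_{b'j}$, where $a',b'\in\{a,b\}$ and $X$ is a constant times a product of $r-1$ blocks of $G$. The block estimate gives
\begin{equation}\label{eq:deriv}
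\sum_{i,j}\|G_{ia'}XG_{b'j}\|^2\prec\|X\|^2.
\end{equation}
Hence $\|\partial_{ab}^rY\|\prec1$. This handles all terms with $r\geq4$ or $a=b$.

Let $r=3$ and $k=1$. We need $\|\sum c_{ab}\partial_{ab}^3Y\|\prec n^{3/2}$. By \eqref{eq:deriv}, we may discard the terms in which $X$ contains an off-diagonal block. Up to exchanging $a$ and $b$, the remaining term is $G_{ia}G_{bb}G_{aa}G_{bj}$. By \eqref{eq:deriv} again, we may replace $G_{bb}$ by $M_b$. For a contour at small constant distance from $[-\upsilon,\upsilon]$,
\[
\sum_bc_{ab}M_bG_{aa}G_{bj}=\frac1{2\pi i}\oint(B+w\Xi-z-M)^{-1}G_{aa}\sum_b\frac{c_{ab}}{w-\theta_b}G_{bj}\,dw.
\]
This is $O_\prec(1)$ by Lemma \ref{lem:FM}(b). Since $\sum_a\|G_{ia}\|\prec\sqrt n$, each block of the sum over $a,b$ is $O_\prec(\sqrt n)$. Its operator norm is thus $O_\prec(n^{3/2})$.

Let $r=3$ and $k\in\{2,3\}$. We use complex interpolation, as in \cite{BvH}. Let $\mathbb Y$ be the Hermitian dilation of $Y$, with eigenpairs $(\lambda_\mu,\psi_\mu)$. The terms have the form $\av{X_1\mathbb Y^{j_1}\cdots X_k\mathbb Y^{j_k}}$, with $\sum j_l=2p-k$ and $\|X_l\|\prec1$. By the three-lines theorem, it suffices to bound such a trace when one gap contains $|\mathbb Y|^{2p-k}$ and all gaps contain unitaries diagonal in the basis $(\psi_\mu)$. Each gap is adjacent to a first derivative $X^{ab}$ of $\mathbb Y$. Evaluating the trace in this basis bounds it by
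\[O_\prec(n^{-2})\sum_\mu|\lambda_\mu|^{2p-k}\big(\|X^{ab}\psi_\mu\|+\|X^{ab*}\psi_\mu\|\big).\]
By \eqref{eq:Yvar} and Lemma \ref{lem:tensor}(a), $\|\sum_{a,b}(X^{ab}X^{ab*}+X^{ab*}X^{ab})\|_p\leq Cn\phi^2$. Cauchy--Schwarz in $(a,b)$ and H\"older's inequality in $\mu$ bound the sum over $a,b$ by $O_\prec(n^{3/2}\phi^{2p-k+1})$. This suffices because $k\geq2$. Thus $\|Y\|\prec1$ uniformly in $u$.

\smallskip\noindent\emph{The maps $\Phi$ and $\Psi$.}
View $\Lambda$ as an $n^2\times n^2$ matrix, as in Step 5 of Proposition \ref{prop:flow}. Let $\phi=\|\Lambda-\bar\Lambda\|_{2p}$ and $\zeta=n^{-1/2}$. We claim that $\|\partial_{ab}^r\Lambda\|\prec1/n$ for $r\geq1$. If all derivatives fall on one resolvent, this follows from $\|Y\|\prec1$ and \eqref{eq:threeleg} or its analogue, with the bounded factor $X$ inserted. If both resolvents are differentiated, it follows from \eqref{eq:deriv} and Cauchy--Schwarz. Each contribution to \eqref{eq:cumulant} is therefore $O_\prec(n^{1/2-k}\phi^{2p-k})$. Since $n^{1/2-k}\leq\zeta^k$, the proof is complete.
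\end{proof}

\end{document}
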